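\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Norms on non-Asplund spaces, and subspaces and quotients with a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Brooker's exactly biorthogonal trees exist, with a weakened continuity property, in every non-Asplund Banach space. We deduce that every such space has an equivalent norm that is strongly subdifferentiable only at the origin. This settles the non-separable case left open by Godefroy, Montesinos and Zizler. We also construct a separable reflexive space $X$ with no subspace $Y$ for which both $Y$ and $X/Y$ have a Schauder basis. This answers Problem~1.b.10 of Lindenstrauss and Tzafriri in the negative.
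\end{abstract}

\section{Introduction}

Much of what is known about non-Asplund spaces rests on a construction of Stegall \cite{St} from 1975. In a separable space with non-separable dual, it produces a Cantor set of functionals and a tree of vectors that are approximately biorthogonal. Brooker \cite{Br} showed that small triangular corrections make the biorthogonality exact without destroying the weak$^\ast$ continuity of the functionals. He also showed that the same vectors can form a basic sequence and, after passing to a quotient, a basis of that quotient. In this paper we settle two problems, one connected with each of these features.

The first concerns differentiability. A norm $p$ on $X$ is \emph{strongly subdifferentiable} (SSD) at $x$ if the limit
\[
p'(x;h)=\lim_{a\to0^+}\frac{p(x+ah)-p(x)}{a}
\]
is uniform for $h$ in bounded sets. Leach and Whitfield \cite{LW} showed that a non-Asplund space has an equivalent norm with no point of Fr\'echet differentiability. Such a norm may still have many SSD points: the norm of $\ell_1$ is SSD at every finitely supported vector. Godefroy, Montesinos and Zizler \cite{GMZ} proved that a \emph{separable} non-Asplund space has an equivalent norm that is SSD only at the origin. The question whether separability can be dropped is recorded in \cite{Open}. We show in Theorem~\ref{ssd} that it can, so that this property characterises non-Asplund spaces.

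Brooker's exact relations allow us to move the values of all the functionals above one node of the tree while leaving the others fixed. To exploit this at every point of a non-separable space, we need the functionals to behave well on the whole space. Their weak$^\ast$ continuity cannot be kept in general, since it would give a non-weakly compact operator into a separable space, and $\ell_\infty$ has no such operator. Our main technical result, Theorem~\ref{tree}, provides a substitute for continuity that is available in every non-Asplund space.

The second problem concerns bases. Every infinite-dimensional separable space has an infinite-dimensional subspace with a basis, by Mazur's theorem, and an infinite-dimensional quotient with a basis, by a theorem of Johnson and Rosenthal \cite{JR}. In \cite[Theorem~3.1]{Br} the two are built simultaneously, but the subspace is a quasi-complement of the kernel of the quotient map. Whether it can be the kernel itself is a classical question \cite[Problem~1.b.10]{LT}: \emph{does every infinite-dimensional separable Banach space $X$ have a subspace $Y$ such that both $Y$ and $X/Y$ have a basis?} Johnson and Rosenthal \cite{JR} proved that the answer is yes if bases are replaced by finite-dimensional decompositions. We show in Theorem~\ref{basis} that for bases the answer is no.

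The proof of Theorem~\ref{basis} uses finite-dimensional methods rather than trees. The closest earlier work is Szarek's space with a finite-dimensional decomposition and no basis \cite{Sz}. From it we take the plan of summing random spaces of Gluskin's type \cite{Gl} that are increasingly close to Hilbert space in small dimensions. Related constructions appear in \cite{MT}, and random spaces with properties holding in all large quotients appear in \cite{ST}. The new point is to place two independent obstructions in one space. One survives in subspaces and the other in quotients, and no choice of $Y$ removes both. To our knowledge neither problem has been settled before. Our example is reflexive, and we do not decide whether there is one with non-separable dual.

Section~\ref{prelim} fixes notation and states the results that we quote. Section~\ref{treesec} contains the tree construction, and Section~\ref{ssdsec} applies it to renormings. Section~\ref{basissec}, which can be read independently of those two sections, treats the problem on bases.

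\section{Notation and preliminaries}\label{prelim}

All Banach spaces are real and all subspaces are closed. A space is \emph{Asplund} if each of its separable subspaces has separable dual. Every equivalent norm on an Asplund space is Fr\'echet differentiable on a dense set \cite[Chapter~I]{DGZ}.

For a set $\Lambda$, we write $\Lambda^{<\omega}$ for the tree of finite sequences in $\Lambda$. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $t\cat\lambda$ for $t$ followed by $\lambda$. Let $\cD=\{0,1\}^{<\omega}$ and $\Delta=\{0,1\}^\omega$. For $s\in\cD$, let $\Delta_s$ be the set of all $b\in\Delta$ that extend $s$. The following is the dyadic case of \cite[Lemma~6.2]{Br}, restricted to the infinite branches.

\begin{theorem}[Brooker]\label{brooker}
Let $X_0$ be a separable Banach space with $X_0^\ast$ non-separable. Then there are $(y_s)_{s\in\cD}\subseteq 2B_{X_0}$ and a weak$^\ast$-continuous map $b\mapsto y_b^\ast$ from $\Delta$ into $2B_{X_0^\ast}$ such that $\langle y_b^\ast,y_s\rangle=\chi_{\Delta_s}(b)$ for all $s\in\cD$ and $b\in\Delta$.
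\end{theorem}

A \emph{$\pi$-base} at a point $f$ of a topological space is a family of non-empty open sets such that every neighbourhood of $f$ contains one of them. We need two further theorems.

\begin{theorem}[Shapirovskii \cite{Sh}]\label{shap}
If no point of a non-empty compact Hausdorff space $F$ has a countable $\pi$-base, then $F$ maps continuously onto $[0,1]^{\omega_1}$.
\end{theorem}

\begin{theorem}[Talagrand \cite{Ta}]\label{tal}
If $(B_{X^\ast},w^\ast)$ maps continuously onto $[0,1]^{\omega_1}$, then $X$ contains an isomorphic copy of $\ell_1(\omega_1)$.
\end{theorem}

For a Banach space $V$, let $J(V)$ be the least $C\geq1$ such that
\[
\|x+y\|^2+\|x-y\|^2\leq 2C(\|x\|^2+\|y\|^2),\qquad x,y\in V.
\]
This inequality passes to subspaces, quotients and $\ell_2$-sums, and $J(V)=1$ exactly when $V$ is a Hilbert space. If $1<p<2$ and $q$ is the conjugate exponent, then $J(\ell_p)=J(\ell_q)=2^{2/p-1}$ \cite{Cl}. We use the standard facts that ultraproducts commute with quotients, and that the dual of a reflexive ultraproduct is the ultraproduct of the duals \cite{He}.

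Hilbert norms are written $|\cdot|$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We denote by $\gamma$ a standard Gaussian vector in $\R^n$. If $\phi$ is $\ell$-Lipschitz on $\R^n$, then $\phi(\gamma)$ has variance at most $\ell^2$, and it deviates from its mean by more than $u$ in a given direction with probability at most $e^{-u^2/2\ell^2}$. For Gaussian concentration and Chevet's inequality we refer to \cite{LeTa}.

\section{Trees in non-Asplund spaces}\label{treesec}

We now state our main technical result. Condition (i) is Brooker's exact biorthogonality. Condition (ii) replaces weak$^\ast$ continuity, and the successor it provides is allowed to depend on $x$.

\begin{theorem}\label{tree}
Let $X$ be a non-Asplund Banach space. Then for $\Lambda=\omega$ or $\Lambda=\omega_1$ there are bounded families $(x_t)\subseteq X$ and $(x_t^\ast)\subseteq X^\ast$, indexed by $\cT=\Lambda^{<\omega}$, such that:
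\begin{itemize}
\item[(i)] for all $s,t\in\cT$,
\[
\langle x_t^\ast,x_s\rangle=\begin{cases}1&\text{if }s\sqsubseteq t,\\0&\text{otherwise;}\end{cases}
\]
\item[(ii)] for all $t\in\cT$, $x\in X$ and $\eta>0$ there is $\lambda\in\Lambda$ such that
\[
|\langle x_u^\ast-x_t^\ast,x\rangle|<\eta\qquad\text{whenever } t\cat\lambda\sqsubseteq u.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $X$ contains $\ell_1(\omega_1)$, and take $\Lambda=\omega_1$. Since $\cT$ has cardinality $\omega_1$, there is a family $(x_t)_{t\in\cT}$ in $X$ equivalent to the unit vector basis of $\ell_1(\cT)$. Let $\mu$ be the uniform product measure on $\{-1,1\}^{\cT}$ and let $(r_t)_{t\in\cT}$ be the coordinate functions. As $L_\infty(\mu)$ is injective, there is an operator $T:X\to L_\infty(\mu)$ with $Tx_t=r_t$ for all $t$. Define
\[
\langle x_t^\ast,x\rangle=\int (Tx)\prod_{s\sqsubseteq t}(1+r_s)\,d\mu .
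\]
The product is non-negative with integral $1$, so $\|x_t^\ast\|\leq\|T\|$. Independence of the $r_s$ gives (i).

Fix $t$ and $x$. The function $Tx$ agrees almost everywhere with a function of countably many coordinates. Choose $\lambda<\omega_1$ such that none of these coordinates extends $t\cat\lambda$. If $t\cat\lambda\sqsubseteq u$, then the additional factors in the definition of $x_u^\ast$ have mean $1$ and are independent of the rest of the integrand. Hence $\langle x_u^\ast,x\rangle=\langle x_t^\ast,x\rangle$, and (ii) holds.

Now suppose that $X$ does not contain $\ell_1(\omega_1)$, and take $\Lambda=\omega$. Apply Theorem~\ref{brooker} to a separable subspace $X_0\subseteq X$ with non-separable dual. By the Hahn--Banach theorem, compactness and Zorn's lemma, there is a minimal weak$^\ast$-compact set $K\subseteq2B_{X^\ast}$ whose set of restrictions to $X_0$ is $\{y_b^\ast\mid b\in\Delta\}$. Define a continuous surjection $\pi:K\to\Delta$ by $f|_{X_0}=y^\ast_{\pi(f)}$, and put $K_s=\pi^{-1}(\Delta_s)$. Then
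\begin{equation}\label{exact}
\langle f,y_s\rangle=\chi_{K_s}(f),\qquad f\in K,\ s\in\cD.
\end{equation}
Every non-empty open set $O\subseteq K$ contains some $K_s$. Indeed, by minimality $\pi(K\setminus O)$ is a proper closed subset of $\Delta$, so it misses some $\Delta_s$.

We claim that for every $s\in\cD$ there are $f\in K_s$ and pairwise incomparable extensions $(s_n)_{n<\omega}$ of $s$ such that:
\begin{itemize}
\item[(A)] $f\notin K_{s_n}$ for all $n$;
\item[(B)] every neighbourhood of $f$ in $K$ contains some $K_{s_n}$.
\end{itemize}

We first finish the proof assuming the claim. Put $\sigma(\emptyset)=\emptyset$. Given $\sigma(t)\in\cD$, apply the claim with $s=\sigma(t)$, and put $x_t=y_{\sigma(t)}$, $x_t^\ast=f$ and $\sigma(t\cat n)=s_n$. If $u\sqsubseteq t$, then $x_t^\ast\in K_{\sigma(u)}$. If $u$ and $t$ are incomparable, then $K_{\sigma(u)}$ and $K_{\sigma(t)}$ are disjoint. If $u$ properly extends $t$, then $x_t^\ast\notin K_{\sigma(u)}$ by (A). Thus (\ref{exact}) gives (i). Since $x_u^\ast\in K_{\sigma(t\cat n)}$ whenever $t\cat n\sqsubseteq u$, condition (B) gives (ii).

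It remains to prove the claim. Choose $b\in\Delta_s$ and let $F=\pi^{-1}(b)$. A continuous map of $F$ onto $[0,1]^{\omega_1}$ would extend to $2B_{X^\ast}$ by Tietze's theorem, contradicting Theorem~\ref{tal}. So by Theorem~\ref{shap} some $f\in F$ has a countable $\pi$-base in $F$. By regularity there are open sets $V_j\subseteq K$ ($j<\omega$), each meeting $F$, such that every neighbourhood of $f$ in $K$ contains some $\overline{V_j}\cap F$.

Let $(j_n)_{n<\omega}$ list each $j<\omega$ infinitely often, and let $k_0$ exceed the length of $s$. Given $k_n$, the open set $V_{j_n}\cap K_{b|k_n}$ is non-empty, so it contains some $K_{s_n}$. Extending $s_n$ if necessary, we may assume that $b|k_n\sqsubseteq s_n$ and $b\notin\Delta_{s_n}$. Let $k_{n+1}$ exceed the length of $s_n$. The resulting nodes $s_n$ extend $s$, are pairwise incomparable, and satisfy (A).

Let $O$ be an open neighbourhood of $f$, and choose $j$ with $\overline{V_j}\cap F\subseteq O$. The compact sets $\overline{V_j}\cap K_{b|k}$ decrease to $\overline{V_j}\cap F$, so they lie in $O$ for large $k$. Hence $K_{s_n}\subseteq O$ for all large $n$ with $j_n=j$. This proves (B).
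\end{proof}

\section{A characterisation of non-Asplund spaces}\label{ssdsec}

The next theorem is due to Godefroy, Montesinos and Zizler \cite{GMZ} when $X$ is separable.

\begin{theorem}\label{ssd}
For a non-zero Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is not an Asplund space.
\item[(ii)] For every $\epsilon>0$ there is a norm $p$ on $X$ with $\|\cdot\|\leq p\leq(1+\epsilon)\|\cdot\|$ that is SSD at no non-zero point.
\item[(iii)] Some equivalent norm on $X$ is SSD at no non-zero point.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Since Fr\'echet differentiability implies strong subdifferentiability, (iii) implies (i).

Assume (i). Take the families given by Theorem~\ref{tree}, and let $C$ bound their norms. Let $\cS$ be the set of nodes of the form $t=(\lambda_1,j_1,\dots,\lambda_k,j_k)$, where $k\geq0$, $\lambda_i\in\Lambda$ and each $j_i$ is a positive integer. For such $t$ put
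\[
w_t=\frac1{4C}\prod_{i=1}^k(1-2^{-j_i}).
\]
These weights are positive and decrease along the tree. The formula
\[
\nu(x)=\sup_{t\in\cS}\big(|\langle x_t^\ast,x\rangle|+w_t\|x\|\big)
\]
defines an equivalent norm on $X$.

Fix $x$ with $\|x\|=1$, and let $\alpha>0$. Choose $t\in\cS$ with $|\langle x_t^\ast,x\rangle|+w_t>\nu(x)-\alpha$, and then $j\geq1$ with $\beta:=2^{-j}w_t<\alpha$. Let $\lambda$ be given by Theorem~\ref{tree}(ii) for $t$, $x$ and $\eta=\beta/2$. The node $v=t\cat\lambda\cat j$ has weight $w_t-\beta$. Therefore
\begin{align}
|\langle x_u^\ast,x\rangle|+w_u&\leq\nu(x)-\beta/2\qquad(u\in\cS,\ v\sqsubseteq u),\label{below}\\
|\langle x_v^\ast,x\rangle|+w_v&\geq\nu(x)-3\alpha.\label{near}
\end{align}
Let $h=\pm x_v$, with the sign chosen to be that of $\langle x_v^\ast,x\rangle$.

Replacing $x$ by $x+ah$, where $a>0$, changes each term $w_u\|x\|$ by at most $a/4$. By Theorem~\ref{tree}(i), it changes $\langle x_u^\ast,x\rangle$ by $\pm a$ if $v\sqsubseteq u$, and not at all otherwise. For $a\leq\beta/2$, (\ref{below}) therefore gives $\nu(x+ah)\leq\nu(x)+a/4$, so $\nu'(x;h)\leq1/4$. For $a=12\alpha$, (\ref{near}) gives
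\[
\nu(x+ah)\geq\nu(x)-3\alpha+a-a/4=\nu(x)+a/2.
\]
Thus for arbitrarily small $a>0$ there is $h$ with $\|h\|\leq C$ and
\begin{equation}\label{gap}
\frac{\nu(x+ah)-\nu(x)}{a}-\nu'(x;h)\geq\frac14 .
\end{equation}

Put $p=\|\cdot\|+c\nu$, where $c>0$ is small enough that $p\leq(1+\epsilon)\|\cdot\|$. The left side of (\ref{gap}), with $\|\cdot\|$ in place of $\nu$, is non-negative by convexity. So (\ref{gap}) holds for $p$ with $c/4$ on the right. Hence $p$ is not SSD at $x$, nor at any positive multiple of $x$.
\end{proof}

\section{Subspaces and quotients with a basis}\label{basissec}

In the following theorem $Y$ is arbitrary. In particular it may have finite dimension or finite codimension.

\begin{theorem}\label{basis}
There is a sequence $(E_m)$ of finite-dimensional spaces such that the separable reflexive space $X=(\bigoplus_mE_m)_{\ell_2}$ has no subspace $Y$ for which both $Y$ and $X/Y$ have a Schauder basis.
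\end{theorem}

We isolate the property of bases that will be used, together with an obstruction to it.

\begin{definition}
Let $V$ be a Banach space and $K\geq1$. A \emph{$K$-chain} on $V$ is a sequence $(P_k)_{k\geq0}$ of projections of norm at most $K$ such that $P_0=0$, each $P_{k+1}-P_k$ has rank at most one, and $P_k\to Id_V$ in the weak operator topology.

We call $V$ \emph{$K$-rigid} if there is a finite-rank operator $U$ on $V$, with $\tr U=1$ and $\|U\|\leq1/(10K)$, such that $\tr(PU)\notin[1/3,2/3]$ for every projection $P$ on $V$ of norm at most $K$.
\end{definition}

The partial sum projections of a basis form a $K$-chain for some $K$; a finite basis gives an eventually constant chain. By taking adjoints, a reflexive space is $K$-rigid if and only if its dual is. The main step towards Theorem~\ref{basis} is the following.

\begin{proposition}\label{block}
For every $K\geq1$ and $\eta>0$ there is a finite-dimensional space $E$ with $J(E)\leq1+\eta$ such that, for every Hilbert space $Z$ and every subspace $Y\subseteq E\oplus_2Z$, at least one of $Y$ and $(E\oplus_2Z)/Y$ is $K$-rigid.
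\end{proposition}

Before proving the proposition we deduce the theorem from it. We first relax the requirement that $Z$ be a Hilbert space.

\begin{lemma}\label{stable}
Let $K$ and $E$ be as in Proposition~\ref{block}. There is $\eta'>0$ such that, whenever $J(Z)\leq1+\eta'$ and $Y$ is a subspace of $E\oplus_2Z$, the spaces $Y$ and $(E\oplus_2Z)/Y$ do not both admit a $K$-chain.
\end{lemma}

\begin{proof}
Otherwise there are spaces $Z_m$ with $J(Z_m)\to1$ and subspaces $Y_m\subseteq E\oplus_2Z_m$ for which both $Y_m$ and $(E\oplus_2Z_m)/Y_m$ admit $K$-chains. Let $\cU$ be a free ultrafilter on $\N$. Then $Z=(Z_m)_\cU$ is a Hilbert space and $Y=(Y_m)_\cU$ is a subspace of $E\oplus_2Z$. The quotient by $Y$ is the ultraproduct of the quotients. By Proposition~\ref{block} we obtain a reflexive $K$-rigid space $V=(V_m)_\cU$ such that each $V_m$ has a $K$-chain $(P^m_k)_k$.

Let $U=\sum_{i=1}^lv_i^\ast\otimes v_i$ witness the rigidity of $V$. Choosing representatives of the $v_i$ and $v_i^\ast$, we obtain operators $U_m$ on $V_m$ with $U=(U_m)_\cU$. For all $m$ in some member of $\cU$ we have $\|U_m\|\leq1/(8K)$ and $\tr U_m>2/3$.

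For such $m$, the sequence $(\tr(P_k^mU_m))_k$ starts at $0$ and tends to $\tr U_m$. Its increments have modulus at most $2K\|U_m\|\leq1/4$, because $P^m_{k+1}-P^m_k$ has rank at most one. So $\tr(P^m_{k_m}U_m)\in[1/3,2/3]$ for some $k_m$. Then $P=(P^m_{k_m})_\cU$ is a projection on $V$ of norm at most $K$ with $\tr(PU)\in[1/3,2/3]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Put $\eta_0=1$, and suppose that $E_i$ and $\eta_i$ have been chosen for $i<m$. Let $D_m$ be the Banach--Mazur distance from $(\bigoplus_{i<m}E_i)_{\ell_2}$ to Euclidean space, with $D_1=1$. Apply Proposition~\ref{block} with $K=mD_m$ and $\eta=\eta_{m-1}$ to obtain $E_m$. Let $\eta_m\in(0,\eta_{m-1}]$ satisfy the conclusion of Lemma~\ref{stable} for this $K$ and $E_m$.

Let $X=(\bigoplus_mE_m)_{\ell_2}$. Replacing the first $m-1$ summands by a Euclidean space shows that $X$ is $D_m$-isomorphic to $E_m\oplus_2Z_m$, where $J(Z_m)\leq1+\eta_m$. If $Y$ and $X/Y$ both had bases, they would both admit $m$-chains for some $m$. The isomorphism would turn these into $mD_m$-chains on a subspace of $E_m\oplus_2Z_m$ and on the corresponding quotient. This contradicts the choice of $\eta_m$.
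\end{proof}

For Proposition~\ref{block} we need a lemma about random vectors. Roughly, it says that if $S$ sends every $g_i$ close to a short linear combination of the vectors $Ag_j$, then $S$ is close to a multiple of $A$. It is essential that this holds for all $A$ simultaneously.

\begin{lemma}\label{random}
Let $\delta\in(0,1)$, $L\geq1$ and $s\in\N$. There is $M\in\N$ with the following property. Let $N=Mn$ and let $g_1,\dots,g_N$ be independent copies of $n^{-1/2}\gamma$. Then the following statement holds with probability tending to $1$ as $n\to\infty$.
\begin{itemize}
\item[(R)] Let $A$ and $S$ be operators of norm at most $L$ from $\ell_2^n$ into a Hilbert space. Suppose that for each $i\leq N$ there are a set $I_i\subseteq\{1,\dots,N\}\setminus\{i\}$ with at most $s$ elements, a vector $v_i\in\spn\{g_j\mid j\in I_i\}$ with $|v_i|\leq L$, and $\lambda_i\in[-L,L]$, such that
\[
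|Sg_i-\lambda_iAg_i-Av_i|\leq\delta.
\]
Then $\|S-\lambda A\|_{\HS}\leq5\delta\sqrt n$ for some $\lambda\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider operators into $\ell_2^{2n}$. Put $\theta=\delta/(7L)$. Fix a $\theta$-net, for the operator norm, in the set of operators $\ell_2^n\to\ell_2^{2n}$ of norm at most $L$. It may be taken to have at most $(3L/\theta)^{2n^2}$ elements. Fix also a $\theta$-net in $[-L,L]$ with at most $3L/\theta$ elements.

For fixed $M$, the event $\max_i|g_i|\leq2$ has probability tending to $1$. Suppose that it occurs and that (R) fails for $A$ and $S$. Replace $A$, $S$ and the $\lambda_i$ by nearest points $A'$, $S'$ and $\lambda_i'$ of the nets, and put $T_i=S'-\lambda_i'A'$. Then for every $i$,
\begin{equation}\label{Ti}
\|T_i\|\leq2L^2,\qquad\|T_i\|_{\HS}\geq5\delta\sqrt n-2L\theta\sqrt n\geq4\delta\sqrt n,
\end{equation}
and $|T_ig_i-A'v_i|\leq\delta+7L\theta=2\delta$. Let $R_i$ be the orthogonal projection whose kernel is $\spn\{A'g_j\mid j\in I_i\}$. It follows that
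\begin{equation}\label{event}
|R_iT_ig_i|\leq2\delta\qquad(i\leq N).
\end{equation}

Now fix $A'$, $S'$, $(\lambda_i')$ and $(I_i)$ satisfying (\ref{Ti}). We estimate the probability of (\ref{event}). The graph joining each $i$ to the members of $I_i$ has at most $sN$ edges. By Tur\'an's theorem it has an independent set $I$ with at least $N/(2s+1)$ elements. Condition on $(g_j)_{j\notin I}$. For $i\in I$ the projections $R_i$ are then fixed, and the events in (\ref{event}) are independent.

The function $|R_iT_i\,\cdot|$ is $2L^2$-Lipschitz, and $\|R_iT_i\|_{\HS}^2\geq16\delta^2n-4sL^4$. The variance bound therefore gives $\E|R_iT_i\gamma|\geq3\delta\sqrt n$ for large $n$. By concentration, each of these events has conditional probability at most $\exp(-\delta^2n/8L^4)$.

Summing over all the data, we bound the probability that (R) fails by
\[
o(1)+(3L/\theta)^{4n^2+N}(N+1)^{sN}\exp\Big(-\frac{\delta^2Mn^2}{8L^4(2s+1)}\Big).
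\]
This tends to $0$ provided that $\delta^2M>32L^4(2s+1)\log(3L/\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
We begin by fixing the parameters. Choose $1<p<r<2$ with $2^{2/p-1}\leq1+\eta$, and let $q$ and $r'$ be the exponents conjugate to $p$ and $r$. Put
\[
\delta=\frac1{300K},\qquad d=\frac{6K}{\delta},\qquad L=9d^2K.
\]
Choose $s\in\N$ with $6Ks^{1/r-1/p}\leq\delta/2$. Let $M$ be given by Lemma~\ref{random}, and put $N=Mn$.

Let $g_1,\dots,g_N,h_1,\dots,h_N$ be independent copies of $n^{-1/2}\gamma$. Define $G,H:\R^n\to\R^N$ by $Gx=(\langle x,g_i\rangle)_i$ and $Hx=(\langle x,h_i\rangle)_i$. For large $n$ we can fix these vectors so that:
\begin{itemize}
\item[(I)] both $(g_i)$ and $(h_i)$ satisfy (R);
\item[(II)] $|G^\ast b|\leq2\|b\|_r$ and $|H^\ast b|\leq2\|b\|_r$ for all $b\in\R^N$;
\item[(III)] $d^2\|Hg_i\|_q\leq1$ for all $i$;
\item[(IV)] $4dL\sqrt q\,N^{1/q}\leq\delta\sqrt n$ and $n\geq180d^2K$.
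\end{itemize}
Indeed, (IV) holds for large $n$ since $q>2$, and each of (I)--(III) has probability tending to $1$. For (I) this is Lemma~\ref{random}. For (II), Chevet's inequality bounds the expected norm of $G:\ell_2^n\to\ell_{r'}^N$ by $1+\sqrt{r'}N^{1/r'}n^{-1/2}$. This tends to $1$, and concentration applies. For (III), we have $\max_{i,j}|\langle g_i,h_j\rangle|\leq n^{-1/2}\log n$ with probability tending to $1$, while $N^{1/q}n^{-1/2}\log n\to0$.

Let $E$ be $\R^n$ with the norm given by
\[
\|x\|_E^2=\inf_{b\in\R^N}\big(|x-dG^\ast b|^2+\|b\|_p^2\big)+d^2\|Hx\|_q^2 .
\]
The first term is the square of the norm of a quotient of $\ell_2^n\oplus_2\ell_p^N$, whose dual norm is $(|f|^2+d^2\|Gf\|_q^2)^{1/2}$. Thus $E$ is a subspace of the $\ell_2$-sum of this quotient and $\ell_q^N$, and so $J(E)\leq1+\eta$.

Let $Z$ be a Hilbert space. We regard both $W=E\oplus_2Z$ and $W^\ast$ as the Hilbert space $\ell_2^n\oplus_2Z$, with equivalent norms $\|\cdot\|$ and $\|\cdot\|_\ast$ respectively. Extend $G$ and $H$ by zero on $Z$. The definition of $E$ and (III) give
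\begin{gather}
\|x\|\leq|x|+d\|Hx\|_q,\qquad\|f\|_\ast\leq|f|+d\|Gf\|_q,\label{upper}\\
\|g_i\|\leq2/d,\qquad\|h_i\|_\ast\leq2/d.\label{peaks}
\end{gather}
The rest of the proof uses only (I), (II), (IV), (\ref{upper}) and (\ref{peaks}). These are unchanged when $W$ and $(g_i)$ are exchanged with $W^\ast$ and $(h_i)$.

We record three consequences. First, by (II), (\ref{upper}) and duality, each of $\|\cdot\|$ and $\|\cdot\|_\ast$ lies between $|\cdot|/(3d)$ and $3d|\cdot|$.

Secondly, the closed convex set $\{e+dG^\ast b\mid |e|\leq1,\ \|b\|_p\leq1\}$ has support function $|f|+d\|Gf\|_q$. By (\ref{upper}) it contains $B_W$. Hence every $x\in W$ can be written as
\begin{equation}\label{decomp}
x=e+G^\ast b,\qquad|e|\leq\|x\|,\quad\|b\|_p\leq d\|x\|.
\end{equation}

Thirdly, let $T:\ell_2^n\to\ell_2^n\oplus_2Z$ have Hilbert space norm at most $2L$. Each coordinate of $HT\gamma$ is Gaussian with standard deviation at most $4L$. So $(\E\|HT\gamma\|_q^2)^{1/2}\leq4L\sqrt q\,N^{1/q}$, and the same holds for $G$. By (\ref{upper}) and (IV),
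\begin{equation}\label{gauss}
\max\big\{(\E\|T\gamma\|^2)^{1/2},\ (\E\|T\gamma\|_\ast^2)^{1/2}\big\}\leq\|T\|_{\HS}+\delta\sqrt n.
\end{equation}

Now let $Y$ be a subspace of $W$. Let $Q$ be the orthogonal projection onto $Y^\perp$, and let $A$ be its restriction to $\ell_2^n$. The squared Hilbert--Schmidt norms of the restrictions of $Q$ and $Id-Q$ to $\ell_2^n$ add up to $n$, so one of them is at least $n/2$. We shall show that $W/Y$ is $K$-rigid if
\begin{equation}\label{half}
\|A\|_{\HS}^2\geq n/2.
\end{equation}
In the other case the same argument, applied to $Y^\perp\subseteq W^\ast$, shows that $W^\ast/Y^\perp=Y^\ast$ is $K$-rigid. Then $Y$ is $K$-rigid as well.

Assume (\ref{half}). Identify $V=W/Y$ with $Y^\perp$, normed by $\|v\|_V=\inf_{y\in Y}\|v+y\|$, so that $Q$ is the quotient map. For $v,f\in Y^\perp$ we have
\[
|v|/(3d)\leq\|v\|_V\leq\|v\|\leq3d|v|\qquad\text{and}\qquad\langle f,v\rangle\leq\|f\|_\ast\|v\|_V .
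\]
Put $U=AA^\ast/\|A\|_{\HS}^2$. Then $\tr U=1$, and by (IV) the norm of $U$ on $V$ is at most $18d^2/n\leq1/(10K)$.

Suppose, towards a contradiction, that $P$ is a projection on $V$ of norm at most $K$ with $\lambda:=\tr(PU)\in[1/3,2/3]$. The operator $S=PA$ has Hilbert space norm at most $9d^2K=L$. We check that $A$ and $S$ satisfy the hypothesis of (R).

Fix $i\leq N$. By (\ref{peaks}) we have $\|Sg_i\|_V\leq2K/d$, so $Sg_i=Qx$ for some $x$ with $\|x\|\leq3K/d$. By (\ref{decomp}),
\[
Sg_i=Qe+AG^\ast b,\qquad|e|\leq3K/d=\delta/2,\quad\|b\|_p\leq3K.
\]
Write $b=b'+b''$, where $b'$ retains $s$ coordinates of $b$ of largest modulus. Then $\|b''\|_\infty\leq3Ks^{-1/p}$, whence $\|b''\|_r\leq3Ks^{1/r-1/p}$. By (II) and the choice of $s$, $|G^\ast b''|\leq\delta/2$. Put $\lambda_i=b'_i$ and $v_i=\sum_{j\neq i}b'_jg_j$. Then $|\lambda_i|\leq3K\leq L$, $|v_i|\leq6K\leq L$, and $|Sg_i-\lambda_iAg_i-Av_i|\leq\delta$, as required.

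By (R), the operator $S$ is within $5\delta\sqrt n$ of a multiple of $A$ in the Hilbert--Schmidt norm. The nearest multiple is $\lambda A$, because $\lambda=\tr(A^\ast S)/\|A\|_{\HS}^2$. So $D=S-\lambda A$ satisfies $\|D\|_{\HS}\leq5\delta\sqrt n$, and its Hilbert space norm is at most $2L$. From (\ref{gauss}) we obtain
\begin{equation}\label{Dsmall}
(\E\|D\gamma\|_V^2)^{1/2}\leq6\delta\sqrt n.
\end{equation}
On the other hand, (\ref{half}), the Cauchy--Schwarz inequality and (\ref{gauss}) give
\[
\frac n2\leq\E|A\gamma|^2\leq(\E\|A\gamma\|_V^2)^{1/2}(\E\|A\gamma\|_\ast^2)^{1/2}\leq2\sqrt n\,(\E\|A\gamma\|_V^2)^{1/2},
\]
so that
\begin{equation}\label{Alarge}
(\E\|A\gamma\|_V^2)^{1/2}\geq\sqrt n/4.
\end{equation}
Finally, since $P^2=P$,
\[
\big(P-(1-\lambda)Id_V\big)D=\lambda(1-\lambda)A.
\]
Here $\lambda(1-\lambda)\geq2/9$, and $P-(1-\lambda)Id_V$ has norm at most $2K$ on $V$. Combining this with (\ref{Dsmall}) and (\ref{Alarge}) yields $1/18\leq12K\delta=1/25$, which is false. Hence $V$ is $K$-rigid. This proves the proposition, and with it Theorem~\ref{basis}.
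\end{proof}

\end{document}
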